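# Quantitative Strongest Post for Free

Claude

*Autonomous unpublished manuscript*

### A Short Soundness Proof by Change of Lattice

**Abstract.** We give a short proof of Zhang and Kaminski's **soundness theorems for quantitative strongest post and strongest liberal post**. Both calculi, and the collecting semantics against which they are verified, are one recursion read in three different lattices. That recursion commutes with every join-preserving change of lattice, and this fact alone forces soundness. The proof needs no loop unrolling, no continuity argument, and no description of the executions of a loop. A second, independent induction gives both **Galois connections** with weakest pre, after which the backward soundness theorems follow as well.

## 1 Introduction

*Quantitative Strongest Post.* The strongest postcondition of Dijkstra and Scholten [1990] describes which states a program can reach from a precondition. Zhang and Kaminski [2022] replace preconditions by *quantities* $f$, which assign extended reals to states. They define two forward transformers by recursion on a nondeterministic program $C$. Their main result is that the recursive rules compute the extreme values of $f$ over all initial states leading to a given final state:

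$$
\mathsf{sp}⟦C⟧(f)(\tau)=\sup_{\sigma:\ \tau\in⟦C⟧(\sigma)}f(\sigma)
\qquad\text{and}\qquad
\mathsf{slp}⟦C⟧(f)(\tau)=\inf_{\sigma:\ \tau\in⟦C⟧(\sigma)}f(\sigma).
$$

The original proof verifies each formula construct by construct. For loops, an inner induction matches the iterates of the transformer with those of the semantics, and Kleene's fixed point theorem is then applied on both sides.

*Change of Lattice.* Our starting point is that the rules do very little with the values of $f$: they move them, discard them, and take joins. We may therefore feed the rules *sets of states* instead of numbers, labelling each initial state $\sigma$ by $\{\sigma\}$.

For example, take $x:=x\cdot x$, with $x$ the only variable. The label arriving at the final state $9$ is $\{-3,3\}$. Maximizing $f$ over this label gives $\mathsf{sp}$, and minimizing gives $\mathsf{slp}$. Testing whether $\sigma$ belongs to the label gives the semantics, since it tells us whether $\sigma$ reaches $9$.

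The same happens for every program, because all three ways of reading a label preserve joins. The transformers and the semantics thus read *the same set*, and soundness follows without our ever computing that set.

### Contributions and Organization

The theorems over the extended reals are Zhang and Kaminski's. Our contribution is the proof, which adapts an idea from database provenance [Green et al. 2007].

Section 2 fixes the language. Section 3 establishes soundness of $\mathsf{sp}$ and $\mathsf{slp}$ (their Theorems 4.3 and 4.6) for all programs and quantities, and indeed over every complete lattice. Section 4, which is not needed for that result, recovers their Galois connections (Theorems 6.1 and 6.2), backward soundness (Theorems 3.7 and 3.10), and healthiness properties (Theorem 5.1). Section 5 compares proofs and credits earlier ideas. Full proofs are in the appendix. The only result we import is the Knaster–Tarski theorem.

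## 2 Nondeterministic Programs

We use the language $\mathsf{nGCL}$ of Zhang and Kaminski:

$$
C ::= x:=e \ \mid\ C;C \ \mid\ \{C\}\,\Box\,\{C\} \ \mid\ \mathtt{if}\,(\varphi)\,\{C\}\,\mathtt{else}\,\{C\} \ \mid\ \mathtt{while}\,(\varphi)\,\{C\}.
$$

We read $\mathtt{skip}$ as $x:=x$ and $\mathtt{diverge}$ as $\mathtt{while}\,(\mathsf{true})\,\{\mathtt{skip}\}$. Let $\Sigma$ be the set of states $\sigma\colon\mathsf{Vars}\to\mathbb Z$. We write $\sigma(e)$ for the value of $e$ in $\sigma$, and $\sigma[x/v]$ for $\sigma$ with $x$ set to $v$.

**Definition 2.1 (Collecting Semantics).** For $S\subseteq\Sigma$, put $⟦\varphi⟧S=\{\sigma\in S:\sigma\models\varphi\}$ and

$$
\begin{aligned}
⟦x:=e⟧S&=\{\sigma[x/\sigma(e)]:\sigma\in S\},\\
⟦C_1;C_2⟧S&=⟦C_2⟧(⟦C_1⟧S),\\
⟦\{C_1\}\,\Box\,\{C_2\}⟧S&=⟦C_1⟧S\cup⟦C_2⟧S,\\
⟦\mathtt{if}\,(\varphi)\,\{C_1\}\,\mathtt{else}\,\{C_2\}⟧S&=⟦C_1⟧(⟦\varphi⟧S)\cup⟦C_2⟧(⟦\neg\varphi⟧S),\\
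⟦\mathtt{while}\,(\varphi)\,\{C'\}⟧S&=⟦\neg\varphi⟧\bigl(\mathsf{lfp}\,Y.\ S\cup⟦C'⟧(⟦\varphi⟧Y)\bigr).
\end{aligned}
$$

The notation $⟦C⟧(\sigma)$ abbreviates $⟦C⟧\{\sigma\}$. ◁

We use the Knaster–Tarski theorem [Tarski 1955] in the following form.

> **(KT)** A monotone map $\Psi$ on a complete lattice has a least fixed point, which lies below every $I$ with $\Psi(I)\sqsubseteq I$. It also has a greatest fixed point, which lies above every $I$ with $I\sqsubseteq\Psi(I)$.

## 3 Strongest Post

### 3.1 Quantitative Strongest (Liberal) Post

A *quantity* is any function $f\colon\Sigma\to\mathbb R^{\pm\infty}$. The symbols $\preceq,\curlyvee,\curlywedge$ denote the pointwise order, maximum, and minimum. The bracket $[\varphi]$ is $+\infty$ where $\varphi$ holds and $-\infty$ elsewhere. Substitution is given by $f[x/e](\sigma)=f(\sigma[x/\sigma(e)])$. Table 1 recalls the two calculi, with $\alpha$ ranging over $\mathbb Z$.

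| $C$ | $\mathsf{sp}⟦C⟧(f)$ | $\mathsf{slp}⟦C⟧(f)$ |
|---|---|---|
| $x:=e$ | $\sup_\alpha\,[x=e[x/\alpha]]\curlywedge f[x/\alpha]$ | $\inf_\alpha\,[x\ne e[x/\alpha]]\curlyvee f[x/\alpha]$ |
| $C_1;C_2$ | $\mathsf{sp}⟦C_2⟧(\mathsf{sp}⟦C_1⟧(f))$ | $\mathsf{slp}⟦C_2⟧(\mathsf{slp}⟦C_1⟧(f))$ |
| $\{C_1\}\,\Box\,\{C_2\}$ | $\mathsf{sp}⟦C_1⟧(f)\curlyvee\mathsf{sp}⟦C_2⟧(f)$ | $\mathsf{slp}⟦C_1⟧(f)\curlywedge\mathsf{slp}⟦C_2⟧(f)$ |
| $\mathtt{if}\,(\varphi)\,\{C_1\}\,\mathtt{else}\,\{C_2\}$ | $\mathsf{sp}⟦C_1⟧([\varphi]\curlywedge f)\curlyvee\mathsf{sp}⟦C_2⟧([\neg\varphi]\curlywedge f)$ | $\mathsf{slp}⟦C_1⟧([\neg\varphi]\curlyvee f)\curlywedge\mathsf{slp}⟦C_2⟧([\varphi]\curlyvee f)$ |
| $\mathtt{while}\,(\varphi)\,\{C'\}$ | $[\neg\varphi]\curlywedge\bigl(\mathsf{lfp}\,Y.\ f\curlyvee\mathsf{sp}⟦C'⟧([\varphi]\curlywedge Y)\bigr)$ | $[\varphi]\curlyvee\bigl(\mathsf{gfp}\,Y.\ f\curlywedge\mathsf{slp}⟦C'⟧([\neg\varphi]\curlyvee Y)\bigr)$ |

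*Table 1. The forward calculi of Zhang and Kaminski.*

### 3.2 Strongest Post over a Complete Lattice

Let $L$ be a complete lattice with order $\sqsubseteq$, join $\sqcup$, meet $\sqcap$, and least element $\bot$. Order the set $L^\Sigma$ of maps $\Sigma\to L$ pointwise. For $f\in L^\Sigma$, let the *restriction* $\varphi\cdot f$ equal $f$ where $\varphi$ holds and $\bot$ elsewhere.

**Definition 3.1 (Strongest Post over $L$).** Define $\mathsf{sp}_L⟦C⟧\colon L^\Sigma\to L^\Sigma$ by

$$
\begin{aligned}
\mathsf{sp}_L⟦x:=e⟧(f)&=\lambda\tau.\ \textstyle\bigsqcup\{f(\sigma):\sigma[x/\sigma(e)]=\tau\},\\
\mathsf{sp}_L⟦C_1;C_2⟧(f)&=\mathsf{sp}_L⟦C_2⟧(\mathsf{sp}_L⟦C_1⟧(f)),\\
\mathsf{sp}_L⟦\{C_1\}\,\Box\,\{C_2\}⟧(f)&=\mathsf{sp}_L⟦C_1⟧(f)\sqcup\mathsf{sp}_L⟦C_2⟧(f),\\
\mathsf{sp}_L⟦\mathtt{if}\,(\varphi)\,\{C_1\}\,\mathtt{else}\,\{C_2\}⟧(f)&=\mathsf{sp}_L⟦C_1⟧(\varphi\cdot f)\sqcup\mathsf{sp}_L⟦C_2⟧(\neg\varphi\cdot f),\\
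\mathsf{sp}_L⟦\mathtt{while}\,(\varphi)\,\{C'\}⟧(f)&=\neg\varphi\cdot\mathsf{lfp}\,\Psi_f,
\end{aligned}
$$

where $\Psi_f(Y)=f\sqcup\mathsf{sp}_L⟦C'⟧(\varphi\cdot Y)$. ◁

Each clause builds a monotone map from monotone maps, so the fixed points exist. For the loop clause, $f\sqsubseteq g$ gives $\Psi_f(\mathsf{lfp}\,\Psi_g)\sqsubseteq\mathsf{lfp}\,\Psi_g$, and hence $\mathsf{lfp}\,\Psi_f\sqsubseteq\mathsf{lfp}\,\Psi_g$ by (KT).

Definition 2.1 and Table 1 are instances of Definition 3.1, by the following dictionary.

| $L$ | $f\in L^\Sigma$ | $\sqcup$ | $\varphi\cdot f$ | $\mathsf{lfp}$ | $\mathsf{sp}_L⟦C⟧$ |
|---|---|---|---|---|---|
| $(\{0,1\},\le)$ | set of states | $\cup$ | $⟦\varphi⟧f$ | $\mathsf{lfp}$ | $⟦C⟧$ |
| $(\mathbb R^{\pm\infty},\le)$ | quantity | $\curlyvee$ | $[\varphi]\curlywedge f$ | $\mathsf{lfp}$ | $\mathsf{sp}⟦C⟧$ |
| $(\mathbb R^{\pm\infty},\ge)$ | quantity | $\curlywedge$ | $[\neg\varphi]\curlyvee f$ | $\mathsf{gfp}$ | $\mathsf{slp}⟦C⟧$ |

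*Table 2. One recursion in three lattices.*

The four composite clauses translate symbol by symbol. For assignments, the first row gives the direct image, as required. For the other two rows, a state $\sigma$ with $\sigma[x/\sigma(e)]=\tau$ must agree with $\tau$ outside $x$. These states are therefore exactly the $\tau[x/\alpha]$ with $\tau\models x=e[x/\alpha]$. In Table 1, every other $\alpha$ contributes $-\infty$ to the supremum and $+\infty$ to the infimum, and so has no effect.

### 3.3 Soundness

For $h\colon L\to M$ and $f\in L^\Sigma$, write $hf$ for the composite $h\circ f\in M^\Sigma$.

**Lemma 3.2 (Change of Lattice).** *Let $h\colon L\to M$ be a map between complete lattices that preserves all joins, including the empty one. For all programs $C$ and all $f\in L^\Sigma$,*

$$
h\bigl(\mathsf{sp}_L⟦C⟧(f)\bigr)=\mathsf{sp}_M⟦C⟧(hf).
$$

Intuitively, values may be translated before or after running the calculus. Every $f$ is such a translation of the labelling $\sigma\mapsto\{\sigma\}$, so a single run over the powerset lattice determines all other runs. This yields the main theorem.

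**Theorem 3.3 (Soundness of $\mathsf{sp}$ and $\mathsf{slp}$).** *For every complete lattice $L$, program $C$, map $f\in L^\Sigma$, and state $\tau$,*

$$
\mathsf{sp}_L⟦C⟧(f)(\tau)=\bigsqcup_{\sigma:\ \tau\in⟦C⟧(\sigma)}f(\sigma).
$$

*In particular, for every quantity $f$,*

$$
\mathsf{sp}⟦C⟧(f)(\tau)=\sup_{\sigma:\ \tau\in⟦C⟧(\sigma)}f(\sigma)
\qquad\text{and}\qquad
\mathsf{slp}⟦C⟧(f)(\tau)=\inf_{\sigma:\ \tau\in⟦C⟧(\sigma)}f(\sigma).
$$

No termination or boundedness assumption is made. An unreachable $\tau$ receives the empty join, which is $-\infty$ for $\mathsf{sp}$ and $+\infty$ for $\mathsf{slp}$.

## 4 Weakest Pre and Galois Connections

### 4.1 Weakest Pre over a Complete Lattice

Let $(\varphi\;?\;a:b)$ be the map that equals $a$ where $\varphi$ holds and $b$ elsewhere.

**Definition 4.1 (Weakest Liberal Pre over $L$).** Define $\mathsf{wlp}_L⟦C⟧\colon L^\Sigma\to L^\Sigma$ by

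$$
\begin{aligned}
\mathsf{wlp}_L⟦x:=e⟧(f)&=f[x/e],\\
\mathsf{wlp}_L⟦C_1;C_2⟧(f)&=\mathsf{wlp}_L⟦C_1⟧(\mathsf{wlp}_L⟦C_2⟧(f)),\\
\mathsf{wlp}_L⟦\{C_1\}\,\Box\,\{C_2\}⟧(f)&=\mathsf{wlp}_L⟦C_1⟧(f)\sqcap\mathsf{wlp}_L⟦C_2⟧(f),\\
\mathsf{wlp}_L⟦\mathtt{if}\,(\varphi)\,\{C_1\}\,\mathtt{else}\,\{C_2\}⟧(f)&=\bigl(\varphi\;?\;\mathsf{wlp}_L⟦C_1⟧(f):\mathsf{wlp}_L⟦C_2⟧(f)\bigr),\\
\mathsf{wlp}_L⟦\mathtt{while}\,(\varphi)\,\{C'\}⟧(f)&=\mathsf{gfp}\,\Phi_f,
\end{aligned}
$$

where $\Phi_f(X)=(\varphi\;?\;\mathsf{wlp}_L⟦C'⟧(X):f)$. ◁

The clauses again preserve monotonicity, now by the second half of (KT). For quantities, $(\varphi\;?\;a:b)=([\varphi]\curlywedge a)\curlyvee([\neg\varphi]\curlywedge b)$. Thus $L=(\mathbb R^{\pm\infty},\le)$ gives exactly Zhang and Kaminski's rules for $\mathsf{wlp}$. Reversing the order turns $\sqcap$ into $\curlyvee$ and $\mathsf{gfp}$ into $\mathsf{lfp}$, which gives their rules for $\mathsf{wp}$.

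### 4.2 Galois Connections

**Theorem 4.2 (Galois Connections).** *For every complete lattice $L$, program $C$, and $f,g\in L^\Sigma$,*

$$
\mathsf{sp}_L⟦C⟧(g)\sqsubseteq f\qquad\text{iff}\qquad g\sqsubseteq\mathsf{wlp}_L⟦C⟧(f).
$$

*In particular, for all quantities $f,g$,*

$$
\mathsf{sp}⟦C⟧(g)\preceq f\ \text{ iff }\ g\preceq\mathsf{wlp}⟦C⟧(f),
\qquad
f\preceq\mathsf{slp}⟦C⟧(g)\ \text{ iff }\ \mathsf{wp}⟦C⟧(f)\preceq g.
$$

Intuitively, forward and backward reasoning accept the same loop invariants. The proof does not mention the semantics, so backward soundness can be deduced from it.

**Corollary 4.3 (Soundness of $\mathsf{wlp}$ and $\mathsf{wp}$).** *The value $\mathsf{wlp}_L⟦C⟧(f)(\sigma)$ is the meet of $\{f(\tau):\tau\in⟦C⟧(\sigma)\}$. In particular,*

$$
\mathsf{wlp}⟦C⟧(f)(\sigma)=\inf_{\tau\in⟦C⟧(\sigma)}f(\tau)
\qquad\text{and}\qquad
\mathsf{wp}⟦C⟧(f)(\sigma)=\sup_{\tau\in⟦C⟧(\sigma)}f(\tau).
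$$

**Remark 4.4 (Healthiness).** Suprema commute with suprema, and infima with infima. By the four soundness formulas, $\mathsf{sp}$ and $\mathsf{wp}$ therefore preserve arbitrary suprema, while $\mathsf{slp}$ and $\mathsf{wlp}$ preserve arbitrary infima. The empty family gives strictness and costrictness. ◁

## 5 Related Work

*The Original Proof.* Zhang and Kaminski [2022] use four structural inductions for soundness and four more for preservation of suprema or infima, the property with which they justify Kleene iteration. Each of the eight contains an inner induction on loop iterates. Beyond the monotonicity needed to state the definitions, we use one structural induction for the forward theorems and one for everything else, with no inner induction. Order duality alone would only halve their proofs. The further saving comes from the induction hypothesis: Lemma 3.2 compares a recursion with itself, so it never has to relate initial states to final states.

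*More General Predicate Transformers.* The closest later work is by Zhang, Zilberstein, Kaminski, and Silva [2024]. Their semiring-valued strongest post already has both $\mathsf{sp}$ and $\mathsf{slp}$ as instances, so that unification is not ours. They work with complete, Scott-continuous semirings and a weighted semantics on pairs of states, and they cover weighted programs, which we do not. Nykyforchyn and Repovš [2012] study quantale-valued strongest postconditions. Bonchi et al. [2025] derive pre- and postcondition calculi from categorical axioms for iteration. Reaching Theorem 3.3 through such a framework requires its general theory and an identification of its semantics with Definition 2.1. Our proof works on that definition directly.

*Relations and Level Sets.* In the Boolean setting, transformers are commonly analysed through relations [Cousot 2024; Verscht and Kaminski 2025]. Our run over the powerset lattice is a relational semantics in another form, and passing from it to a transformer is an abstraction in Cousot's sense. However, we never need to identify loops with reflexive-transitive closures. Another route is to cut quantities into level sets, as in fuzzy set theory [Nguyen 1978]. That amounts to Lemma 3.2 for the threshold tests $a>r$, plus a separate proof that $⟦C⟧S=\bigcup_{\sigma\in S}⟦C⟧(\sigma)$. Here the latter fact is a conclusion, being the case $L=\{0,1\}$ of Theorem 3.3.

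*Sources of the Method.* Evaluating once in a free structure and specializing along homomorphisms is the central device of semiring provenance [Green et al. 2007], extended to fixed-point logic by Dannert et al. [2019]. It is also the pattern of the Yoneda lemma and of Wadler's [1989] free theorems. The loop case of Lemma 3.2 is the standard fixed-point transfer argument [Cousot and Cousot 1979; Apt and Plotkin 1986], which we prove in place. The loop case of Theorem 4.2 is ordinary invariant reasoning in the style of Park [1969]. We are not aware of an earlier proof of Zhang and Kaminski's theorems by change of lattice.

## 6 Conclusion & Future Work

Quantitative strongest post is sound because it is the collecting semantics read in another lattice, and the defining recursion commutes with join-preserving maps. No property of the reals is involved beyond completeness of the extended line. It would be interesting to see whether labelling states by elements of a free semimodule gives an equally short treatment of weighted programs.

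# Appendix

## A Proofs of Section 3

### A.1 Proof of Change of Lattice, Lemma 3.2

*Proof.* The map $f\mapsto hf$ preserves all joins and is hence monotone. Since $h(\bot)=\bot$, it also satisfies $h(\varphi\cdot f)=\varphi\cdot hf$. We argue by structural induction on $C$, for all $f$ at once.

*Assignment, composition, and the two choices.* These clauses of Definition 3.1 are built only from joins, restrictions, and the transformers of subprograms. The map $h$ commutes with the first two as just noted, and with the third by the induction hypothesis.

*The loop $\mathtt{while}\,(\varphi)\,\{C'\}$.* For the same three reasons, the maps $\Psi_f$ on $L^\Sigma$ and $\Psi_{hf}$ on $M^\Sigma$ satisfy

$$
h\,\Psi_f(Y)=\Psi_{hf}(hY)\qquad\text{for all }Y\in L^\Sigma. \tag{1}
$$

Put $p=\mathsf{lfp}\,\Psi_f$ and $q=\mathsf{lfp}\,\Psi_{hf}$. By (1), $hp$ is a fixed point of $\Psi_{hf}$, so $q\sqsubseteq hp$.

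Conversely, let $m=\bigsqcup\{Y:hY\sqsubseteq q\}$. Then $hm\sqsubseteq q$, because $h$ preserves joins, and so

$$
h\,\Psi_f(m)=\Psi_{hf}(hm)\sqsubseteq\Psi_{hf}(q)=q.
$$

By the definition of $m$, this gives $\Psi_f(m)\sqsubseteq m$. Hence $p\sqsubseteq m$ by (KT), and $hp\sqsubseteq hm\sqsubseteq q$.

Thus $hp=q$, and $h(\neg\varphi\cdot p)=\neg\varphi\cdot q$ as required. ∎

### A.2 Proof of Soundness for $\mathsf{sp}$ and $\mathsf{slp}$, Theorem 3.3

*Proof.* Fix $C$ and $\tau$. Order $\mathcal P(\Sigma)$ by inclusion, let $\eta(\sigma)=\{\sigma\}$, and put

$$
O=\mathsf{sp}_{\mathcal P(\Sigma)}⟦C⟧(\eta)(\tau)\ \subseteq\ \Sigma.
$$

For any $L$ and $f\in L^\Sigma$, the map $h\colon\mathcal P(\Sigma)\to L$ given by $h(A)=\bigsqcup_{\sigma\in A}f(\sigma)$ preserves all joins and satisfies $h\eta=f$. Lemma 3.2 therefore gives

$$
\mathsf{sp}_L⟦C⟧(f)(\tau)=h(O)=\bigsqcup_{\sigma\in O}f(\sigma). \tag{2}
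$$

The set $O$ depends on neither $L$ nor $f$. To identify it, apply (2) with $L=\{0,1\}$ and $f$ the indicator of a singleton $\{\rho\}$. By the first row of Table 2, the left side is $1$ iff $\tau\in⟦C⟧(\rho)$. The right side is $1$ iff $\rho\in O$.

Hence $O=\{\rho:\tau\in⟦C⟧(\rho)\}$, and (2) is the claimed formula. The other two rows of Table 2 give the statements for $\mathsf{sp}$ and $\mathsf{slp}$. ∎

## B Proofs of Section 4

### B.1 Proof of the Galois Connections, Theorem 4.2

*Proof.* Checking each state separately shows that

$$
g\sqsubseteq(\varphi\;?\;a:b)\qquad\text{iff}\qquad\varphi\cdot g\sqsubseteq a\ \text{ and }\ \neg\varphi\cdot g\sqsubseteq b. \tag{3}
$$

We argue by structural induction on $C$, for all $f,g$ at once. Abbreviate $s_i=\mathsf{sp}_L⟦C_i⟧$ and $w_i=\mathsf{wlp}_L⟦C_i⟧$.

*The assignment.* Both sides say that $g(\sigma)\sqsubseteq f(\sigma[x/\sigma(e)])$ for all $\sigma$.

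*The sequential composition.* By the induction hypothesis, $s_2(s_1(g))\sqsubseteq f$ iff $s_1(g)\sqsubseteq w_2(f)$ iff $g\sqsubseteq w_1(w_2(f))$.

*The nondeterministic choice.* Likewise, $s_1(g)\sqcup s_2(g)\sqsubseteq f$ iff $g\sqsubseteq w_1(f)$ and $g\sqsubseteq w_2(f)$, that is, iff $g\sqsubseteq w_1(f)\sqcap w_2(f)$.

*The conditional.* Likewise, $s_1(\varphi\cdot g)\sqcup s_2(\neg\varphi\cdot g)\sqsubseteq f$ iff $\varphi\cdot g\sqsubseteq w_1(f)$ and $\neg\varphi\cdot g\sqsubseteq w_2(f)$. Now apply (3).

*The loop $\mathtt{while}\,(\varphi)\,\{C'\}$.* By (KT), $\neg\varphi\cdot\mathsf{lfp}\,\Psi_g\sqsubseteq f$ holds iff some $I$ satisfies $\Psi_g(I)\sqsubseteq I$ and $\neg\varphi\cdot I\sqsubseteq f$. Written out, the conditions on $I$ are

$$
g\sqsubseteq I,\qquad\mathsf{sp}_L⟦C'⟧(\varphi\cdot I)\sqsubseteq I,\qquad\neg\varphi\cdot I\sqsubseteq f.
$$

Again by (KT), $g\sqsubseteq\mathsf{gfp}\,\Phi_f$ holds iff some $I$ satisfies $g\sqsubseteq I\sqsubseteq\Phi_f(I)$. By (3), these conditions are

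$$
g\sqsubseteq I,\qquad\varphi\cdot I\sqsubseteq\mathsf{wlp}_L⟦C'⟧(I),\qquad\neg\varphi\cdot I\sqsubseteq f.
$$

The two lists are equivalent by the induction hypothesis for $C'$. This completes the induction. The statements about quantities are the cases $L=(\mathbb R^{\pm\infty},\le)$ and $L=(\mathbb R^{\pm\infty},\ge)$. ∎

### B.2 Proof of Soundness for $\mathsf{wlp}$ and $\mathsf{wp}$, Corollary 4.3

*Proof.* By Theorems 4.2 and 3.3, $g\sqsubseteq\mathsf{wlp}_L⟦C⟧(f)$ holds iff $g(\sigma)\sqsubseteq f(\tau)$ whenever $\tau\in⟦C⟧(\sigma)$. So $\mathsf{wlp}_L⟦C⟧(f)$ is the greatest $g$ with the latter property. That map sends $\sigma$ to the meet of $\{f(\tau):\tau\in⟦C⟧(\sigma)\}$. ∎
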